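\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mom}{\operatorname{mom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ou}{\mathrm{Ou}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\title{\bf Efficient Two-Sample Mendelian Randomization under Population Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the two samples of a Mendelian randomization study come from different populations, the treatment associations can still serve as instruments for the summary statistics of the outcome sample. Tang, He and Yang (2026) proved that the resulting MR-Wald estimator is consistent and asymptotically normal. We study the smallest variance possible in their model, where errors need not be normal and the dependence within the outcome sample is unknown and may differ between variants. The reported standard errors yield a second estimating equation that is free of this dependence. An estimator using both equations is asymptotically at least as precise as MR-Wald, and with $p$ variants its variance can be smaller by a factor of nearly $\sqrt p$. For bounded standardized effects we prove a local minimax lower bound with the exact constant. Under regularity conditions, a grouped version of the estimator attains the bound once the instrument strength exceeds a power of $\log p$, even if the effects in the two populations are uncorrelated. Some such power is necessary. The estimator is also efficient for strong instruments when the errors are normal with a common covariance and the causal effect is nonzero.
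\end{abstract}

\section{Introduction}

Mendelian randomization (MR) estimates the causal effect $\beta_0$ of an exposure on an outcome by using single-nucleotide polymorphisms (SNPs) as instruments. Most analyses rely on summary statistics from genome-wide association studies (GWAS). They take the SNP-exposure associations from a treatment sample and the SNP-outcome associations from an outcome sample. Standard estimators (Zhao et al., 2020; Ye et al., 2021) need the exposure associations to be equal in the two populations, and differences in ancestry, environment or measurement break this equality. Taking both associations from the outcome sample avoids the problem, but makes their errors dependent.

Tang, He and Yang (2026) resolved this conflict by using the treatment association of each SNP as an instrument for the two associations measured in the outcome sample. Their main theorem shows that this MR-Wald estimator is consistent and asymptotically normal if the exposure associations in the two populations are linearly coherent. It assumes neither normality nor a model for the dependence. It does not say how precisely $\beta_0$ can be estimated, or whether coherence is needed.

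MR-Wald leaves two sources of information unused. The relation between the populations may be nonlinear. Moreover, the standard errors of both outcome-sample associations are known, so their squares can be debiased separately. The expectations of the debiased squares are in the ratio $\beta_0^2$, whatever the dependence between the errors. The outcome sample therefore carries its own information on $|\beta_0|$, and a weak treatment GWAS can suffice to settle the sign.

We make three contributions.
\begin{enumerate}
\item[(i)] We construct an asymptotically normal estimator that uses both sources and has an explicit standard error. Its variance is at most that of MR-Wald and can be of smaller order (Theorem~\ref{thm:main}).
\item[(ii)] We prove a local minimax bound within the model of Tang, He and Yang, and identify the measure of instrument strength that replaces coherence (Theorem~\ref{thm:lower}).
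\item[(iii)] We show that the bound is attained when this strength exceeds a power of $\log p$, and that mere divergence of the strength is not enough (Theorem~\ref{thm:attain}).
\end{enumerate}

\subsection{Prior works and our contribution}

Several summary-data methods handle dependence by estimating it. Yang, Lorincz-Comi and Zhu (2023) correct the estimating equation with an estimated error covariance. The one-sample method of Wang, Zhang and Lin (2024) assumes normal errors whose cross-covariance is governed by one scalar. Zhao et al.\ (2019) gain efficiency through empirical Bayes weights in the homogeneous normal model. With individual-level data, Wang et al.\ (2026) transfer instruments between populations, and Koles\'ar (2018) and van der Laan, Kallus and Bibaut (2025) study efficiency with many instruments. Bickel and Ritov (1987) treat efficient estimation in the errors-in-variables model with normal errors.

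The ingredients of our estimator are classical. Estimating a slope from a ratio of corrected variances is discussed by Madansky (1959), and grouping goes back to Wald (1940). We combine equations by the generalized method of moments (Hansen, 1982) with a growing set of instruments (Newey, 1990; Donald, Imbens and Newey, 2003).

Our bound has the form found by Chamberlain (1987) for conditional moment restrictions, but his theorem does not imply it. The MR model is smaller than the model defined by those restrictions: the treatment associations have known variances, and for each SNP the two samples are independent. A smaller model may allow a smaller variance. Our main technical step is to realize the least favorable direction by mixtures of laws that obey all of these constraints, including when the instrument strengths tend to zero.

\subsection{Organization}

Section~\ref{sec:prelim} states the model. Section~\ref{sec:est} presents the estimator, and Section~\ref{sec:bound} gives the efficiency bound. Sections~\ref{sec:pleio} and~\ref{sec:num} cover balanced pleiotropy and numerical examples, and Section~\ref{sec:disc} describes what remains open. All proofs are in the supporting materials.

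\section{Preliminary}\label{sec:prelim}

\subsection{Notation}

Limits are taken as the number $p$ of SNPs tends to infinity. All parameters may depend on $p$, and $\beta_0$ stays bounded. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if also $b\lesssim a$. For matrices, $\asymp$ refers to the positive semidefinite order. The Euclidean and operator norms are both written $\|\cdot\|$, and $\Phi$ is the standard normal distribution function.

\subsection{Heterogeneity model}

For SNP $j$ we observe the exposure associations $\widehat\gamma_j^{\Tr}$ and $\widehat\gamma_j^{\Ou}$ in the two samples, and the outcome association $\widehat\Gamma_j^{\Ou}$. Their standard errors $\sigma_{\gamma j,\Tr}$, $\sigma_{\gamma j,\Ou}$ and $\sigma_{\Gamma j,\Ou}$ are known. Put
\[
T_j=\frac{\widehat\gamma_j^{\Tr}}{\sigma_{\gamma j,\Tr}},\quad
W_j=\frac{\widehat\gamma_j^{\Tr}}{\sigma_{\gamma j,\Ou}},\quad
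X_j=\frac{\widehat\gamma_j^{\Ou}}{\sigma_{\gamma j,\Ou}},\quad
Y_j=\frac{\widehat\Gamma_j^{\Ou}}{\sigma_{\gamma j,\Ou}},\quad
k_j=\frac{\sigma_{\Gamma j,\Ou}^2}{\sigma_{\gamma j,\Ou}^2}.
\]
The model for the main theorem of Tang, He and Yang is as follows.
\begin{itemize}
\item[A1.] \textbf{(Valid instruments)} $\E X_j=\mu_j$, $\E Y_j=\beta_0\mu_j$ and $\E T_j=\nu_j$, with $\mu_j$ and $\nu_j$ unknown.
\item[A2.] \textbf{(Known variances)} $\Var T_j=\Var X_j=1$ and $\Var Y_j=k_j$.
\item[A3.] \textbf{(Dependency)} $T_1,\dots,T_p,(X_1,Y_1),\dots,(X_p,Y_p)$ are independent.
\end{itemize}
Nothing links $\mu_j$ to $\nu_j$, and the joint law of $(X_j,Y_j)$ may change with $j$. Write
\[
e_j=X_j-\mu_j,\quad f_j=Y_j-\beta_0\mu_j,\quad U_j=f_j-\beta_0e_j,\quad S_j=f_j^2-k_j-\beta_0^2(e_j^2-1).
\]
The average strengths are $\kappa^{\Tr}=\|\nu\|^2/p$ and $\kappa^{\Ou}=\|\mu\|^2/p$.

\subsection{The MR-Wald estimator}

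In this notation the conditions of Tang, He and Yang read:
\begin{itemize}
\item[T1.] $k_j=k$ for all $j$, $\sigma_{\gamma j,\Tr}\asymp\sigma_{\gamma j,\Ou}$, $\Var U_j\asymp1$, and $T_j-\nu_j$ and $U_j$ have bounded fourth moments.
\item[T2.] $\sqrt p\,\kappa^{\Tr}\to\infty$, $\sqrt p\,\kappa^{\Ou}\to\infty$, and $|\sum_j\mu_j\E W_j|\gtrsim p\sqrt{\kappa^{\Tr}\kappa^{\Ou}}$.
\end{itemize}
The last requirement is coherence. They state it with absolute values inside the sum, but their proof needs the signed version given here. Their verification of Lindeberg's condition also uses that no single $\nu_j^2$ dominates. The MR-Wald estimator is $W^\top Y/W^\top X$, and its asymptotic variance is
\[
V_1^2=\frac{\sum_j\E(W_j^2)\Var U_j}{(\sum_j\mu_j\E W_j)^2}.
\]

\section{Mendelian randomization with two estimating equations}\label{sec:est}

Define $m_j(\beta)=(m_{1j}(\beta),m_{2j}(\beta))^\top$ by
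\[
m_{1j}(\beta)=Y_j-\beta X_j,\qquad m_{2j}(\beta)=Y_j^2-k_j-\beta^2(X_j^2-1).
\]
At the true value,
\begin{equation}\label{eq:dec}
m_{1j}(\beta_0)=U_j,\qquad m_{2j}(\beta_0)=2\beta_0\mu_jU_j+S_j .
\end{equation}
Both have mean zero, whatever the covariance of $X_j$ and $Y_j$. Let $\Sigma_j=\Var m_j(\beta_0)$ and $d_j=-\E m_j'(\beta_0)=(\mu_j,2\beta_0\mu_j^2)^\top$.

Choose subspaces $\cH_1,\cH_2\subset\mathbb R^p$ of instruments for the two equations. They may depend on the treatment GWAS and on the standard errors. Let $\Pi_1,\Pi_2$ be the orthogonal projections onto them, and let $K=\dim\cH_1+\dim\cH_2$. For $h=(h_1,h_2)\in\cH_1\times\cH_2$ write $h_j$ for the column vector $(h_{1j},h_{2j})^\top$ whenever the subscript is a SNP index. Given a basis $h^{(1)},\dots,h^{(K)}$, let $g_j(\beta)\in\mathbb R^K$ have entries $h_j^{(i)\top}m_j(\beta)$, and put $G(\beta)=\sum_jg_j(\beta)$. We compute
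\begin{equation}\label{eq:est}
\begin{gathered}
\widetilde\beta=\frac{X^\top\Pi_1Y}{X^\top\Pi_1X},\qquad
\widehat\Omega=\sum_jg_j(\widetilde\beta)g_j(\widetilde\beta)^\top,\\
\widehat\beta\in\operatorname*{arg\,min}_{\beta\in\mathbb R}G(\beta)^\top\widehat\Omega^{-1}G(\beta),\qquad
\widehat\cI=G'(\widehat\beta)^\top\widehat\Omega^{-1}G'(\widehat\beta).
\end{gathered}
\end{equation}
The criterion is a polynomial of degree at most four, and the result does not depend on the basis. The choice $\cH_1=\operatorname{span}(W)$, $\cH_2=\{0\}$ gives MR-Wald. We call $\cH_1=\operatorname{span}(W)$, $\cH_2=\operatorname{span}(\mathbf 1)$ the \emph{basic spaces}.

\subsection{Theoretical guarantees}

The information and the largest leverage are
\[
\cI=\sup_{h\ne0}\frac{(\sum_jh_j^\top d_j)^2}{\sum_jh_j^\top\Sigma_jh_j},\qquad
\ell=\max_j\sup_{h\neq0}\frac{h_j^\top\Sigma_jh_j}{\sum_ih_i^\top\Sigma_ih_i},
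\]
with suprema over $\cH_1\times\cH_2$. With $\mu^2=(\mu_j^2)_{j\le p}$, also put
\[
\cL=\|\Pi_1\mu\|^2,\qquad \cJ=\|\Pi_2\mu^2\|^2,\qquad B^2=1+\max_j\mu_j^2 .
\]

\begin{assumption}
The limits below hold in probability.
\begin{itemize}
\item[B1.] (Errors) $\E e_j^8+\E f_j^8\lesssim1$ and $\Var\{(U_j,S_j)^\top\}\asymp I_2$, uniformly in $j$. If $\cH_2=\{0\}$, it is enough that $\E U_j^4\lesssim1$ and $\Var U_j\asymp1$.
\item[B2.] (Leverage) $K^2\ell\to0$.
\item[B3.] (Strength) $K^3B^2/\cL\to0$.
\item[B4.] (Curvature) $K^2\cJ/(\cL\,\cI)\to0$.
\end{itemize}
\end{assumption}

Condition B1 asks for more moments than T1 because the second equation is quadratic. It holds for normal errors with $k_j\asymp1$ and correlations bounded away from $\pm1$. Conditions B2 and B3 say that no SNP dominates. Condition B4 matters only near $\beta_0=0$, where the second equation has a vanishing derivative.

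\begin{proposition}\label{prop:check}
Assume A1--A3 and B1. Let $\ell_0$ be the largest diagonal entry of $\Pi_1$ and $\Pi_2$.
\begin{itemize}
\item[a.] If $|\beta_0|\gtrsim1$, then B3 implies B4.
\item[b.] We have $\ell\lesssim B^2\ell_0$. For the basic spaces, if $\cL/\|\mu\|^2$ is bounded away from one, then also $\ell\lesssim\ell_0+B^2/\|\mu\|^2$.
\item[c.] Under T1--T2, the basic spaces satisfy B4, and $\cL\asymp p\kappa^{\Ou}\min(\kappa^{\Tr},1)$ with probability tending to one.
\end{itemize}
\end{proposition}

For example, if the $\mu_j$ are bounded and $\max_jW_j^2/\|W\|^2\to0$, then T1--T2 and B1 imply B2--B4 for the basic spaces.

\begin{theorem}[Properties of the estimator]\label{thm:main}
Assume A1--A3 and B1--B4.
\begin{itemize}
\item[a.] \textbf{Asymptotic normality:} $\cI\to\infty$ in probability, and $\sqrt\cI(\widehat\beta-\beta_0)\xrightarrow{d}\mathcal N(0,1)$.
\item[b.] \textbf{Standard error:} $\widehat\cI/\cI\xrightarrow{p}1$.
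\item[c.] \textbf{Comparison with MR-Wald:} if T1--T2 hold and $W\in\cH_1$, then $\cI^{-1}\le\{1+o_p(1)\}V_1^2$.
\end{itemize}
\end{theorem}

Parts a and b use nothing about the treatment GWAS except its independence from the outcome sample. Its associations may be biased, dependent or selected, and several such GWAS may be used together. By part c, $\widehat\beta$ inherits the advantage over the debiased inverse-variance weighted estimator that Tang, He and Yang proved under their sufficient condition.

The gain can be one of rate. Suppose $\beta_0\ne0$ is fixed, the $\mu_j$ are bounded, $\kappa^{\Ou}\asymp1$ and $\kappa^{\Tr}\to0$. The basic spaces give $\cI^{-1}\asymp1/p$ by \eqref{eq:Ilow} below, whereas $V_1^2\asymp1/(p\kappa^{\Tr})$. Condition T2 allows the ratio to be any sequence that diverges more slowly than $\sqrt p$.

\section{The efficiency bound}\label{sec:bound}

We first consider many weak instruments, and return to strong instruments in Section~\ref{sec:closed}.

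\begin{assumption}
The following hold uniformly in $j$, for some constant $c_0>0$.
\begin{itemize}
\item[C1.] $k_j=k$ is a constant, $|\mu_j|\lesssim1$, and $T_j-\nu_j$, $e_j$ and $f_j$ have bounded tenth moments.
\item[C2.] The laws of $T_j-\nu_j$ and of $(X_j,Y_j)$ dominate $c_0$ times Lebesgue measure on $[-1,1]$ and on $[-1,1]^2$, respectively.
\end{itemize}
\end{assumption}

Given C1, condition C2 holds for normal errors with correlations bounded away from $\pm1$. The monomials $1,x,x^2,y,y^2$ are linearly independent on the square, so C1--C2 imply $\Sigma_j\asymp I_2$ and B1.

Let $J$ be uniform on $\{1,\dots,p\}$ and independent of the data. Write $\bar P$ for the law of $(T_J,X_J,Y_J)$, and $T=T_J$. Define $d(T)=\E(d_J\mid T)$, $\Sigma(T)=\E(\Sigma_J\mid T)$, and
\[
\cI^*=p\,\E\{d(T)^\top\Sigma(T)^{-1}d(T)\},\quad
\cL^*=p\,\E\{\E(\mu_J\mid T)^2\},\quad
\cJ^*=p\,\E\{\E(\mu_J^2\mid T)^2\}.
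\]
Thus $\cI^*\asymp\cL^*+\beta_0^2\cJ^*$. When $\sigma_{\gamma j,\Tr}/\sigma_{\gamma j,\Ou}$ is constant, the Cauchy--Schwarz inequality gives $\cI^*\ge V_1^{-2}$.

\subsection{Lower bounds}

A \emph{SNP law for $\beta$} is a product of a law for $T$ and a law for $(X,Y)$ with $\Var T=\Var X=1$, $\Var Y=k$ and $\E Y=\beta\E X$. If $Q$ is a mixture of SNP laws for $\beta$, then $Q^{\otimes p}$ is a mixture of configurations that satisfy A1--A3 with causal effect $\beta$. A lower bound on the risk under $Q^{\otimes p}$ is therefore a lower bound on the worst-case risk over these configurations. The law $\bar P^{\otimes p}$ corresponds to resampling the given SNPs.

\begin{theorem}[Lower bounds]\label{thm:lower}
Assume A1--A3 and C1--C2.
\begin{itemize}
\item[a.] \textbf{Local minimax bound:} Suppose $\cI^*\to\infty$ and $\cJ^*=o(\cI^{*2})$. For each $M$ and all large $p$ there are mixtures $Q_u$, $|u|\le M$, of SNP laws for $\beta_u=\beta_0+u/\sqrt{\cI^*}$, with $\sup_u\chi^2(Q_u,\bar P)=O(1/p)$, such that for every $x>0$,
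\begin{equation}\label{eq:lam}
\liminf_{M\to\infty}\liminf_{p\to\infty}\inf_{\check\beta}\sup_{|u|\le M}
Q_u^{\otimes p}\bigl(\sqrt{\cI^*}\,|\check\beta-\beta_u|>x\bigr)\ge2\Phi(-x).
\end{equation}
The infimum is over all estimators. These SNP laws have bounded $\E X$ and a bounded fourth central moment of $T$, and satisfy B1, with constants independent of $M$.
\item[b.] \textbf{Necessary strength:} Suppose $\beta_0\neq0$ is fixed, $\cL^*=O(1)$, and $|\beta_0|\max_j|\mu_j|$ is below a constant that depends only on $c_0$. There is a mixture $Q$ of SNP laws for $-\beta_0$, with the same $\mu_j$ and $\nu_j$, such that no estimator is consistent under both $\bar P^{\otimes p}$ and $Q^{\otimes p}$.
\end{itemize}
\end{theorem}

The $\chi^2$ bound makes the alternatives in part a contiguous to $\bar P^{\otimes p}$. The condition on $\cJ^*$ is automatic when $|\beta_0|\gtrsim1$. The size restriction in part b excludes instruments strong enough for $\sum_jX_jY_j$ to reveal the sign of $\beta_0$.

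The relevant strength is thus $\cL^*$, and linear coherence is only one way to make it large. Suppose the errors are normal, $W=T$, half of the SNPs have $(\nu_j,\mu_j)=(1,2)$, and the rest have $(2,-1)$. The denominator of MR-Wald then has mean zero, yet $\cL^*\asymp p$.

\subsection{Attaining the bound}

Fix an integer $R\ge\log p$. Partition the line into cells: intervals of length $R^{-4}$ covering $[-2R,2R)$, and the two remaining rays. Retain the cells that contain at least $R^{11}$ of the $T_j$. The \emph{grouped estimator} is \eqref{eq:est} with $\cH_1=\cH_2$ spanned by the vectors $(1\{T_j\in I\})_{j\le p}$ for the retained cells $I$.

\begin{theorem}[Efficiency]\label{thm:attain}
\leavevmode
\begin{itemize}
\item[a.] \textbf{Attainment:} Assume A1--A3, C1--C2, $\max_j|\nu_j|\le R$, $\cL^*/R^{16}\to\infty$ and $R^{10}\cJ^*=o(\cL^*\cI^*)$. Assume also one of the following:
\begin{itemize}
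\item[(i)] the $T_j$ are normal;
\item[(ii)] the $T_j$ have densities of uniformly bounded variation, and $\cL^*\gtrsim p\max_j\mu_j^2$.
\end{itemize}
Then the grouped estimator satisfies $\sqrt{\cI^*}(\widehat\beta-\beta_0)\xrightarrow{d}\mathcal N(0,1)$ and $\widehat\cI/\cI^*\xrightarrow{p}1$. The same holds under $Q_u^{\otimes p}$ with $\beta_u$ in place of $\beta_0$, uniformly in $|u|\le M$. Hence it attains \eqref{eq:lam}.
\item[b.] \textbf{A logarithmic condition is necessary:} There is a class of configurations with normal errors that satisfy A1--A3, C1--C2, $\max_j|\nu_j|\le\log p$, $\beta_0=\pm1$ and $\cL^*\asymp\sqrt{\log p}$, over which no estimator is uniformly consistent.
\end{itemize}
\end{theorem}

The condition on $\cJ^*$ is again automatic when $|\beta_0|\gtrsim1$. If the ratio of the exposure standard errors is constant, T2 gives $\cL^*\gtrsim p\kappa^{\Ou}\min(\kappa^{\Tr},1)$. For $R=\lceil\log p\rceil$, the condition on $\cL^*$ then follows from T2 with its two limits strengthened by a factor $\log^8p$. The outcome-sample errors need not be normal in either case of part a.

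\subsection{Closed forms and strong instruments}\label{sec:closed}

Suppose $\Var\{(U_j,S_j)^\top\}=\operatorname{diag}(\sigma^2,q)$ for all $j$. This holds for normal errors with $k_j=k$ and a common correlation $\rho$, in which case
\[
\sigma^2=k+\beta_0^2-2\beta_0\rho\sqrt k,\qquad q=2(k^2+\beta_0^4-2\beta_0^2\rho^2k).
\]

\begin{proposition}\label{prop:closed}
Assume A1--A3 and the common covariance above, with $\sigma^2,q>0$.
\begin{itemize}
\item[a.] If $\cH_2=\operatorname{span}(\mathbf1)$, then with $\mathcal R=\|\mu\|^2-\cL$,
\begin{equation}\label{eq:closed}
\cI=\frac{\cL}{\sigma^2}+\frac{4\beta_0^2\mathcal R^2}{4\beta_0^2\sigma^2\mathcal R+pq}.
\end{equation}
\item[b.] With $v(T)=\Var(\mu_J\mid T)$,
\[
\cI^*=\frac{\cL^*}{\sigma^2}+p\,\E\left\{\frac{4\beta_0^2v(T)^2}{4\beta_0^2\sigma^2v(T)+q}\right\}.
\]
\item[c.] Suppose the $(e_j,f_j)$ are normal with a fixed nonsingular covariance, $\beta_0\ne0$ is fixed, and $\kappa^{\Ou}\to\infty$. Then \eqref{eq:closed} is asymptotic to $\|\mu\|^2/\sigma^2$. The bound \eqref{eq:lam} holds with this value in place of $\cI^*$, over alternatives with the same normal errors.
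\end{itemize}
\end{proposition}

For the basic spaces, the first term of \eqref{eq:closed} is the information used by MR-Wald, and the second is the gain. Part c shows that, under B2--B4, the basic spaces are already efficient for strong instruments. Knowing that the errors are normal, and knowing their correlation, would not help.

\section{Pleiotropy}\label{sec:pleio}

Balanced pleiotropy adds a direct effect $\alpha_j$ to $\widehat\Gamma_j^{\Ou}$. This inflates the variance of $Y_j$ and biases the second equation, so that equation should be dropped when pleiotropy is suspected. The gain from nonlinear instruments remains.

\begin{proposition}\label{prop:pleio}
Let the $\alpha_j$ be independent $\mathcal N(0,\tau_0^2)$ variables, independent of all sampling errors, with $\tau_0\lesssim\min_j\sigma_{\gamma j,\Ou}$. Theorem~\ref{thm:main}a--b holds for $\cH_2=\{0\}$, with $U_j+\alpha_j/\sigma_{\gamma j,\Ou}$ in place of $U_j$.
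\end{proposition}

\section{Numerical examples}\label{sec:num}

Table~\ref{tab} evaluates \eqref{eq:closed} for the basic spaces, with normal errors, $W=T$, $k=1$ and $\beta_0=\rho=1/2$. If $\theta$ is the angle between $\mu$ and $\nu$, then $\cL/p$ converges to $\kappa^{\Ou}\kappa^{\Tr}\cos^2\theta/(1+\kappa^{\Tr})$. The entries are limits computed from the formula, not simulation results. The gain is small when the treatment GWAS is strong and perfectly coherent, and grows as it becomes weaker or less coherent.

\begin{table}[ht]
\centering
\caption{Asymptotic variance of MR-Wald divided by that of $\widehat\beta$.}\label{tab}
\begin{tabular}{lcccc}
\toprule
$(\kappa^{\Ou},\kappa^{\Tr})$ & $(1,1)$ & $(10,10)$ & $(50,1)$ & $(50,0.25)$\\
\midrule
$\cos^2\theta=1$ & 1.17 & 1.03 & 1.91 & 4.76\\
$\cos^2\theta=1/2$ & 1.69 & 1.82 & 3.81 & 9.53\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:disc}

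One would like a single estimator that attains $1/\cI^*$ whenever $\cL^*\to\infty$. Theorem~\ref{thm:attain} shows that this is impossible, and that it becomes possible when $\cL^*$ exceeds a power of $\log p$. We have not found the best power, which for $R=\lceil\log p\rceil$ lies between $1/2$ and $16$. The cell sizes in that theorem were chosen for the proof. In practice the basic spaces, perhaps with a few groups added, are the natural choice.

For diverging instrument strength we proved optimality only with normal errors of common covariance and $\beta_0\ne0$. The bound $1/\cI^*$ concerns the distribution-free model A1--A3, and assuming normality or a common correlation may permit a smaller variance for weak instruments. Finally, the second equation relies on valid instruments and accurate standard errors. The efficiency bound under pleiotropy remains open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
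Bickel, P. J. and Ritov, Y. (1987). Efficient estimation in the errors in variables model. \emph{Ann. Statist.} 15, 513--540.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34, 305--334.

Donald, S. G., Imbens, G. W. and Newey, W. K. (2003). Empirical likelihood estimation and consistent tests with conditional moment restrictions. \emph{J. Econometrics} 117, 55--93.

Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica} 50, 1029--1054.

Hille, E., Szeg\H{o}, G. and Tamarkin, J. D. (1937). On some generalizations of a theorem of A. Markoff. \emph{Duke Math. J.} 3, 729--739.

Koles\'ar, M. (2018). Minimum distance approach to inference with many instruments. \emph{J. Econometrics} 204, 86--100.

Le Cam, L. and Yang, G. L. (2000). \emph{Asymptotics in Statistics}, 2nd ed. Springer.

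Madansky, A. (1959). The fitting of straight lines when both variables are subject to error. \emph{J. Amer. Statist. Assoc.} 54, 173--205.

Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. \emph{Rev. Econ. Stud.} 89, 2663--2686.

Newey, W. K. (1990). Efficient instrumental variables estimation of nonlinear models. \emph{Econometrica} 58, 809--837.

Tang, D., He, X. and Yang, S. (2026). A robust framework for two-sample Mendelian randomization under population heterogeneity. arXiv:2604.21757.

van der Laan, L., Kallus, N. and Bibaut, A. (2025). Nonparametric instrumental variable inference with many weak instruments. arXiv:2505.07729.

Wald, A. (1940). The fitting of straight lines if both variables are subject to error. \emph{Ann. Math. Statist.} 11, 284--300.

Wang, R., Xu, Z., Guo, Z., Lin, X. and Liu, M. (2026). Instrumental variable analysis in underrepresented subpopulations powered by knowledge transfer. arXiv:2610.05680.

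Wang, R., Zhang, H. and Lin, X. (2024). Debiased estimating equation method for robust and efficient Mendelian randomization using a large number of correlated weak and invalid instruments. arXiv:2408.05386.

Yang, Y., Lorincz-Comi, N. and Zhu, X. (2023). Unbiased estimation and asymptotically valid inference in multivariable Mendelian randomization with many weak instrumental variables. arXiv:2301.05130.

Ye, T., Shao, J. and Kang, H. (2021). Debiased inverse-variance weighted estimator in two-sample summary-data Mendelian randomization. \emph{Ann. Statist.} 49, 2079--2100.

Zhao, Q., Chen, Y., Wang, J. and Small, D. S. (2019). Powerful three-sample genome-wide design and robust statistical inference in summary-data Mendelian randomization. \emph{Int. J. Epidemiol.} 48, 1478--1492.

Zhao, Q., Wang, J., Hemani, G., Bowden, J. and Small, D. S. (2020). Statistical inference in two-sample summary-data Mendelian randomization using robust adjusted profile score. \emph{Ann. Statist.} 48, 1742--1769.
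\par\endgroup

\setcounter{section}{0}\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supporting materials}

\section{Theoretical details for the estimator}

\subsection{Proof of Proposition~\ref{prop:check}}

For $h\in\cH_1\times\cH_2$ put $w_j=h_{1j}+2\beta_0\mu_jh_{2j}$. By \eqref{eq:dec} and B1,
\begin{equation}\label{eq:w}
h_j^\top m_j(\beta_0)=w_jU_j+h_{2j}S_j,\qquad h_j^\top\Sigma_jh_j\asymp w_j^2+h_{2j}^2,\qquad h_j^\top d_j=w_j\mu_j .
\end{equation}
The choices $h=(\Pi_1\mu,0)$ and $h=(0,\Pi_2\mu^2)$ give
\begin{equation}\label{eq:Ilow}
\cI\gtrsim\cL,\qquad \cI\gtrsim\beta_0^2\cJ/B^2 .
\end{equation}
The second inequality proves part a.

For part b, note that
\[
w_j^2+h_{2j}^2\lesssim\ell_0(\|h_1\|^2+B^2\|h_2\|^2)\lesssim\ell_0B^2(\|w\|^2+\|h_2\|^2).
\]
For the basic spaces, $w=h_1+\lambda\mu$ for a scalar $\lambda$. If $\cL/\|\mu\|^2$ is bounded away from one, then $\|w\|^2\gtrsim\|h_1\|^2+\lambda^2\|\mu\|^2$. Hence $w_j^2\lesssim(\ell_0+B^2/\|\mu\|^2)\|w\|^2$, while $h_{2j}^2\le\ell_0\|h_2\|^2$.

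For part c, $W^\top\mu$ has variance $O(p\kappa^{\Ou})$ and squared mean of order $p^2\kappa^{\Tr}\kappa^{\Ou}$. For constants $c_j\asymp1$, the sum $\sum_jc_jW_j^2$ has mean of order $p(1+\kappa^{\Tr})$ and variance at most of that order. Chebyshev's inequality gives
\begin{equation}\label{eq:lln}
\frac{W^\top\mu}{\E W^\top\mu}\xrightarrow{p}1,\qquad
\frac{\sum_jc_jW_j^2}{\sum_jc_j\E W_j^2}\xrightarrow{p}1 .
\end{equation}
This yields the order of $\cL=(W^\top\mu)^2/\|W\|^2$. Since $\cJ=p(\kappa^{\Ou})^2$, we obtain $\cJ/(\cL\cI)\lesssim1/\{p\min(\kappa^{\Tr},1)^2\}\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:pleio}}

Condition on the treatment GWAS. By passing to subsequences we may treat B2--B4 as deterministic limits. By \eqref{eq:Ilow} and B3, $\cI\to\infty$.

\emph{Step 1: expansion.} Choose the basis so that $\sum_j\Var g_j(\beta_0)=I_K$. Write $g_j(\beta)=z_jm_{1j}(\beta)+b_jm_{2j}(\beta)$ and $a_j=z_j+2\beta_0\mu_jb_j$. Then $g_j(\beta_0+t)=\xi_j-tA_j-t^2C_j$, where
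\[
\xi_j=a_jU_j+b_jS_j,\quad
A_j=a_j\mu_j+(a_j+2\beta_0\mu_jb_j)e_j+2\beta_0b_j(e_j^2-1),\quad
C_j=b_j(X_j^2-1).
\]
Let $\xi$, $A$ and $C$ be the sums over $j$, and $D=\E A$. Then $\|D\|^2=\cI$.

Put $\ell_j=\E\|\xi_j\|^2\asymp\|a_j\|^2+\|b_j\|^2$. We have $\sum_j\ell_j=K$, and $\ell_j\le2\ell$ because $\Var\xi_j$ has rank at most two. Therefore
\begin{equation}\label{eq:moms}
\begin{gathered}
\sum_j\E\|\xi_j\|^4\lesssim K\ell,\qquad \sum_j\E\|A_j\|^2\lesssim KB^2,\qquad \sum_j\E\|C_j\|^2\lesssim KB^4,\\
\E\|A-D\|^2+\E\|C-\E C\|^2\lesssim KB^2 .
\end{gathered}
\end{equation}
For a unit vector $v$, the vector $(v^\top b_j)_{j\le p}$ lies in $\cH_2$ and has bounded norm by \eqref{eq:w}. Its inner product with $\mu^2$ is $v^\top\E C$, so $\|\E C\|\lesssim\sqrt\cJ$.

\emph{Step 2: the weight matrix.} Both $\|\Pi_1U\|$ and $\|\Pi_1e\|$ are $O_p(\sqrt K)$. With $\epsilon=\sqrt{K/\cL}$, it follows that
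\[
|\widetilde\beta-\beta_0|\le\|\Pi_1U\|/\|\Pi_1X\|=O_p(\epsilon).
\]
Since $\epsilon B\to0$, \eqref{eq:moms} and B3 give
\[
\sum_j\|g_j(\widetilde\beta)-\xi_j\|^2=O_p(K\epsilon^2B^2+K\epsilon^4B^4)=o_p(1/K).
\]
By \eqref{eq:moms} and B2, the Frobenius norm of $\sum_j\xi_j\xi_j^\top-I_K$ is $O_p(\sqrt{K\ell})=o_p(K^{-1/2})$. Together these show that $\|\widehat\Omega-I_K\|=o_p(K^{-1/2})$.

\emph{Step 3: localization.} Let $\hat t=\widehat\beta-\beta_0$. Comparing the criterion at $\widehat\beta$ and at $\beta_0$ gives $\|G(\widehat\beta)\|=O_p(\sqrt K)$. The instrument $h=(\Pi_1\mu/\sqrt\cL,0)$ has a coordinate vector of bounded norm, so $h_1^\top U-\hat t\,h_1^\top X=O_p(\sqrt K)$. Here $h_1^\top U=O_p(1)$ and $h_1^\top X=\sqrt\cL+O_p(1)$. Hence $\hat t=O_p(\epsilon)$. By B3, B4 and \eqref{eq:Ilow},
\begin{equation}\label{eq:der}
\|A-D\|+|\hat t|\,\|C\|=O_p\bigl(B\sqrt K+\sqrt{K\cJ/\cL}\bigr)=o_p\bigl(\sqrt{\cI/K}\bigr).
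\end{equation}

\emph{Step 4: conclusion.} The first-order condition is
\[
(A+2\hat tC)^\top\widehat\Omega^{-1}\{\xi-\hat t(A+\hat tC)\}=0 .
\]
Using Step 2, \eqref{eq:der} and $\|\xi\|=O_p(\sqrt K)$, it becomes $\hat t\,\cI\{1+o_p(1)\}=D^\top\xi+o_p(\sqrt\cI)$. The variable $D^\top\xi/\sqrt\cI$ has variance one, and satisfies Lyapunov's condition by \eqref{eq:moms}. This proves part a. Part b follows from $G'(\widehat\beta)=-(A+2\hat tC)$, Step 2 and \eqref{eq:der}. For part c, take $h=(W,0)$ in the definition of $\cI$ and apply \eqref{eq:lln} with $c_j=\Var U_j$.

If $\cH_2=\{0\}$, then $b_j=0$. The argument then uses only independence across $j$, $\E e_j=\E U_j=0$, $\Var e_j=1$, $\Var U_j\asymp1$ and $\E U_j^4\lesssim1$. These properties survive the addition of $\alpha_j/\sigma_{\gamma j,\Ou}$ to $U_j$, which proves Proposition~\ref{prop:pleio}. \qed

\section{Theoretical details for the efficiency bound}

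We use the H\'ajek--Le Cam theorem in the following form (Le Cam and Yang, 2000). Suppose that, for each $|u|\le M$, the log likelihood ratio of $u$ against $0$ is $uZ_p-u^2/2+o_p(1)$, where $Z_p\xrightarrow{d}\mathcal N(0,1)$ under $u=0$. Then the lower limit of the minimax risk for the loss $1\{|\check u-u|>x\}$ is at least the minimax risk in the experiment $\{\mathcal N(u,1):|u|\le M\}$. The latter tends to $2\Phi(-x)$ as $M\to\infty$.

\subsection{A splitting lemma}

Let $P_j^{\Tr}$ and $P_j^{\Ou}$ be the laws of $T_j$ and $(X_j,Y_j)$. For a signed measure $F$ on $\mathbb R^2$, put $\mom(F)=\int(1,x,x^2,y,y^2)\,dF$. By linear independence of the monomials, there is a linear map $v\mapsto\cU(v)$ into signed measures with polynomial densities on $[-1,1]^2$ such that $\mom\{\cU(v)\}=v$. By C2, $|\cU(v)|\lesssim\|v\|P_j^{\Ou}$ for every $j$.

Call a law on $\mathbb R^2$ \emph{admissible for $\beta$} if its moment vector is
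\[
v_\beta(a)=(1,\,a,\,1+a^2,\,\beta a,\,k+\beta^2a^2)
\]
for some $a$. Fix a small constant $\delta>0$. For $|t|\le\delta$, $\beta=\beta_0+t$ and $r\in\{-1,0,1\}$, the measures
\[
P^{(r)}=P_{j,t}^{(r)}=P_j^{\Ou}+\cU\{v_{\beta}(\mu_j+r\delta)-v_{\beta_0}(\mu_j)\}
\]
are admissible for $\beta$, and lie between $P_j^{\Ou}/2$ and $3P_j^{\Ou}/2$. Their moment vectors form a basis of
\[
\mathcal V=\{v:\ v_4=\beta v_2,\ \ v_5-kv_1=\beta^2(v_3-v_1)\}.
\]
The coefficients of $v\in\mathcal V$ in this basis are $O(\|v\|)$, by a Vandermonde system in the first three coordinates. Note that $\mom(F)\in\mathcal V$ exactly when $\int m(\beta)\,dF=0$, where $m(\beta)=(y-\beta x,\ y^2-k-\beta^2(x^2-1))^\top$.

We make the same definitions for $P_j^{\Tr}$, with the monomials $1,T-\nu_j,(T-\nu_j)^2$ and the interval $[\nu_j-1,\nu_j+1]$. There, admissible means having variance one, $P^{(r)}$ has mean $\nu_j+r\delta$, and $\mathcal V=\mathbb R^3$.

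\begin{lemma}\label{lem:split}
Let $P$ be $P_j^{\Tr}$ or $P_j^{\Ou}$, and let $\varphi\ge0$ have $s=\|\varphi\|_{L^2(P)}\in(0,\infty)$. For a large enough constant $L$, the measure
\[
A=\varphi P-\cU\{\mom(\varphi P)\}+Ls\sum_rP^{(r)}
\]
has mass $3Ls$ and satisfies $0\le A\lesssim(\varphi+s)P$. If $|F|\le\varphi P$ and $\mom(F)\in\mathcal V$, then each of $A+F$ and $A-F$ is a positive combination of three admissible laws lying between $P/4$ and $(2+\varphi/s)P$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\mom(\varphi P)$ and $\mom(F)$ are $O(s)$. Write $\mom(F)=\sum_rc_r\mom(P^{(r)})$, so that $|c_r|\lesssim s$. The signed measures
\[
N_\pm=\varphi P-\cU\{\mom(\varphi P)\}\pm\Bigl(F-\sum_rc_rP^{(r)}\Bigr)
\]
have zero moment vectors. They satisfy $-CsP\le N_\pm\le(2\varphi+Cs)P$, with $C$ independent of $L$. Now
\[
A\pm F=\sum_r\bigl\{(Ls\pm c_r)P^{(r)}+N_\pm/3\bigr\}.
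\]
Divide the $r$th summand by $Ls\pm c_r$. The result has the moments of $P^{(r)}$, and lies between the stated bounds when $L$ is large. The case $F=0$ gives the claims about $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} (a)}

Write $m=m(\beta_0)=(m_1,m_2)^\top$ and $h=(h_1,h_2)^\top=\Sigma(T)^{-1}d(T)$. Norms in this proof are in $L^2(\bar P)$ unless indicated. The function $h$ is bounded, $\E(m\mid T)=0$, and $\E(\|m\|^4\mid T)\lesssim1$. Hence
\begin{equation}\label{eq:h}
\|h^\top m\|^2=\cI^*/p,\qquad \|h\|^2\lesssim\cI^*/p,\qquad \E(h^\top m)^4\lesssim\cI^*/p .
\end{equation}
Put $t=u/\sqrt{\cI^*}$ and $\bar t=M/\sqrt{\cI^*}$. The aim is to tilt $\bar P$ by $1+t\,h^\top m$ without leaving the model.

\emph{Step 1: construction.} For $c\in\mathbb R^2$ let $\cU^Y(c)=\cU(0,0,0,c_1,c_2)$. This measure has mass zero, and $\int m(\beta)\,d\cU^Y(c)=c$ for every $\beta$. For $i=1,2$ define
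\[
F_{ij}=h_iP_j^{\Tr},\qquad
D_{ij,t}=m_iP_j^{\Ou}-\cU^Y\Bigl(\int m(\beta_0+t)\,m_i\,dP_j^{\Ou}\Bigr).
\]
Then $D_{ij,t}$ has mass zero, and $\int m(\beta_0+t)\,dD_{ij,t}=0$. Also $|D_{ij,t}|\le(|m_i|+C)P_j^{\Ou}$ for a constant $C$ independent of $t$.

Apply Lemma~\ref{lem:split} to $F_{ij}$ with $\varphi=|h_i|$, and to $D_{ij,t}$ with $\varphi=|m_i|+C$. Call the resulting measures $A_{ij}$ and $A'_{ij,t}$, and omit any pair $(i,j)$ with $F_{ij}=0$. Set
\[
\widetilde Q_t=\frac1p\sum_j\Bigl\{P_j^{\Tr}\otimes P_{j,t}^{(0)}
+\sum_{i=1}^2\bigl(\bar t\,A_{ij}\otimes A'_{ij,t}+t\,F_{ij}\otimes D_{ij,t}\bigr)\Bigr\}.
\]
For $|t|\le\bar t$ we have the identity
\[
\bar tA\otimes A'+tF\otimes D
=\frac{\bar t+t}4\sum_\pm(A\pm F)\otimes(A'\pm D)
+\frac{\bar t-t}4\sum_\pm(A\pm F)\otimes(A'\mp D).
\]
By the lemma, $\widetilde Q_t$ is therefore a positive combination of SNP laws for $\beta_0+t$. Its mass does not depend on $t$. Let $Q_u$ be its normalization.

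Each of these SNP laws has an outcome factor between $P_j^{\Ou}/4$ and $C(1+\|m\|)P_j^{\Ou}$ for some $j$. By C1--C2, it has bounded means and satisfies B1. Its treatment factor is at most $(2+\varphi/s)P_j^{\Tr}$, which has a bounded fourth moment about $\nu_j$ by the Cauchy--Schwarz inequality. None of these bounds involves $M$.

\emph{Step 2: the pooled density.} The map $\cU^Y$ is linear and is the same for all SNPs. So, with $\bar P^{\Tr}$ the law of $T$,
\begin{align*}
\frac1p\sum_jP_j^{\Tr}\otimes P_{j,t}^{(0)}
&=\bar P+\bar P^{\Tr}(dT)\,\cU^Y\bigl\{t\,d(T)+t^2(0,\E(\mu_J^2\mid T))^\top\bigr\},\\
\frac tp\sum_{i,j}F_{ij}\otimes D_{ij,t}
&=t\,h^\top m\,\bar P-\bar P^{\Tr}(dT)\,\cU^Y\{t\,\Sigma_t(T)h(T)\},
\end{align*}
where $\Sigma_t(T)=\E\{m(\beta_0+t)m^\top\mid T\}=\Sigma(T)+O(t)$. Since $\Sigma h=d$, the terms of first order inside $\cU^Y$ cancel. By C2, what remains of them has $\bar P$-density bounded by $Ct^2\{\E(\mu_J^2\mid T)+|h_1|+|h_2|\}$. Its squared norm is $O\{t^4(\cJ^*+\cI^*)/p\}=o(1/p)$.

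Let $r\ge0$ be the $\bar P$-density of $\bar t\,p^{-1}\sum_{i,j}A_{ij}\otimes A'_{ij,0}$. By Jensen's inequality, the density of $p^{-1}\sum_j\varphi_j\,(P_j^{\Tr}\otimes P_j^{\Ou})$ has squared norm at most $p^{-1}\sum_j\E\varphi_j(T_j,X_j,Y_j)^2$. The lemma and \eqref{eq:h} thus give $\|r\|\lesssim\bar t\,\|h\|=O(p^{-1/2})$. Moreover $|A'_{ij,t}-A'_{ij,0}|\lesssim|t|P_j^{\Ou}$, so replacing $A'_{ij,0}$ by $A'_{ij,t}$ changes this density by $O(|t|p^{-1/2})$ in norm. Altogether,
\[
\frac{d\widetilde Q_t}{d\bar P}=1+r+t\,h^\top m+\varrho_t,\qquad
\varrho_0=0,\quad\int\varrho_t\,d\bar P=0,\quad\sup_{|t|\le\bar t}\|\varrho_t\|=o(p^{-1/2}).
\]
In particular $\sup_u\chi^2(Q_u,\bar P)=O(1/p)$.

\emph{Step 3: local asymptotic normality.} We have
\[
\frac{dQ_u}{dQ_0}=1+u\zeta+\frac{\varrho_t}{1+r},\qquad \zeta=\frac{h^\top m}{\sqrt{\cI^*}(1+r)} .
\]
Under $Q_0$, both $\zeta$ and the last term have mean zero, and the last term has second moment $o(1/p)$. By \eqref{eq:h} and the Cauchy--Schwarz inequality,
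\[
\int(h^\top m)^2\frac{r}{1+r}\,d\bar P\lesssim\sqrt{\cI^*/p}\,\|r\|=o(\cI^*/p).
\]
Hence $p\int\zeta^2dQ_0\to1$. Also $p\int\zeta^4dQ_0\lesssim1/\cI^*\to0$. Expanding the logarithm, the log likelihood ratio of $Q_u^{\otimes p}$ against $Q_0^{\otimes p}$ is $u\sum_j\zeta(T_j,X_j,Y_j)-u^2/2+o_p(1)$. The sum is asymptotically standard normal by Lyapunov's theorem. The H\'ajek--Le Cam theorem gives \eqref{eq:lam}. \qed

\subsection{Proof of Theorem~\ref{thm:lower} (b)}

Replace $P_j^{\Ou}$ by $P_j^{\Ou}+\cU^Y\{(-2\beta_0\mu_j,0)^\top\}$. When $|\beta_0\mu_j|$ is small enough, this is a probability law that is admissible for $-\beta_0$. The pooled law is
\[
Q=\bar P+\bar P^{\Tr}(dT)\,\cU^Y\{(-2\beta_0\E(\mu_J\mid T),0)^\top\},
\]
so $\chi^2(Q,\bar P)\lesssim\beta_0^2\cL^*/p$. Thus $\chi^2(Q^{\otimes p},\bar P^{\otimes p})$ is bounded. An estimator that converges to $\beta_0$ under $\bar P^{\otimes p}$ then also converges to $\beta_0$ under $Q^{\otimes p}$. \qed

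\subsection{Proof of Theorem~\ref{thm:attain} (a)}

For a function $F$ of $T$, let $F^\circ$ be its conditional expectation given the cell containing $T$. Let $\cI^\circ$, $\cL^\circ$ and $\cJ^\circ$ be defined like $\cI^*$, $\cL^*$ and $\cJ^*$, but conditioning on the cell instead of on $T$. By Jensen's inequality, $\cJ^\circ\le\cJ^*$.

\emph{Step 1: grouping loses no information.} We show that $\cI^\circ/\cI^*\to1$ and $\cL^\circ/\cL^*\to1$. Let $\psi_j$ be the density of $T_j$, and $\psi=p^{-1}\sum_j\psi_j$. Every entry of $d$ and $\Sigma$ has the form $F=\psi_c/\psi$, where $\psi_c=p^{-1}\sum_jc_j\psi_j$ with bounded $c_j$.

In case (i),
\[
F(z)=\frac{\sum_jc_j\exp(z\nu_j-\nu_j^2/2)}{\sum_j\exp(z\nu_j-\nu_j^2/2)} .
\]
On the strip $|\operatorname{Im}z|\le1/R$, every term of the denominator has argument in $[-1,1]$. So $F$ is analytic there, with $|F|\le\max_j|c_j|/\cos1$. Cauchy's estimates give $|F'|\lesssim R$ on the real line. They also show that, on any interval of length $1/R$, the Taylor polynomial $F_R$ of degree $2R$ at the midpoint differs from $F$ by $O(4^{-R})=O(1/p)$.

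Split $[-2R,2R)$ into such intervals, each a union of cells. On each of them $\psi$ varies by a factor at most $e^3$, because $|\psi'/\psi|\le3R$. A polynomial of degree $n$ on $[-1,1]$ has derivative of $L^2$ norm at most $Cn^2$ times its own $L^2$ norm (Hille, Szeg\H{o} and Tamarkin, 1937). After rescaling, $\|F_R'\|\lesssim R^3\|F_R\|$ in $L^2$ of the interval. By Poincar\'e's inequality on cells of length $R^{-4}$, a step function approximates $F_R$ there with relative $L^2$ error $O(1/R)$. The two rays have probability at most $2e^{-R^2/2}=o(1/p)$. Since $F^\circ$ is the best step function in $L^2(\bar P)$,
\[
\|F-F^\circ\|_{L^2(\bar P)}\lesssim R^{-1}\|F\|_{L^2(\bar P)}+o(p^{-1/2}).
\]
Apply this to the entries of $d$. Off the rays, $\|\Sigma-\Sigma^\circ\|\lesssim R^{-3}$ by the bound on $F'$. As $\Sigma\asymp I_2$, the claim follows.

In case (ii), the function $\psi_c-F^\circ\psi$ integrates to zero over each cell. On a bounded cell, its $L^1$ norm is therefore at most $R^{-4}$ times its variation on that cell. The rays have probability at most $R^{-2}$, by Chebyshev's inequality. Hence $\E|F-F^\circ|\lesssim R^{-2}\max_j|c_j|$. Since $\|d\|\lesssim\max_j|\mu_j|$, both $\cI^\circ-\cI^*$ and $\cL^\circ-\cL^*$ are $o(p\max_j\mu_j^2)=o(\cL^*)$.

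\emph{Step 2: sample and population information agree.} We treat together the given configuration, for which we put $u=0$, and the laws $Q_u^{\otimes p}$ along any sequence $|u|\le M$. In the latter case $d_j$, $\Sigma_j$, $\cI$, $\cL$ and $\cJ$ refer to the SNP laws actually drawn and to $\beta_u$. Our assumptions imply $\cJ^*=o(\cI^{*2})$, so these alternatives exist.

For a cell $I$, let $N_I$, $D_I$ and $\Omega_I$ be the sums of $1$, $d_j$ and $\Sigma_j$ over $\{j:T_j\in I\}$. Then $\cI=\sum D_I^\top\Omega_I^{-1}D_I$, summed over the retained cells. Let $\bar N_I$, $\bar D_I$ and $\bar\Omega_I$ be $p$ times the $\bar P$-integrals over $\{T\in I\}$ of
\[
1,\qquad (x,\,2\beta_u(x^2-1))^\top,\qquad m(\beta_u)m(\beta_u)^\top .
\]
For the given configuration these are the means of the three sums. Under $Q_u^{\otimes p}$ the means are the same integrals with $Q_u$ in place of $\bar P$. They differ from the barred quantities by $O(\sqrt{\bar N_I})$, by the Cauchy--Schwarz inequality and $\chi^2(Q_u,\bar P)=O(1/p)$. The summands are independent and bounded, so the variances are $O(\bar N_I+1)$. There are $O(R^5)$ cells. By Markov's inequality, with probability tending to one,
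\[
\sum_I\frac{|N_I-\bar N_I|^2+\|D_I-\bar D_I\|^2+\|\Omega_I-\bar\Omega_I\|^2}{\bar N_I+1}\le R^6 .
\]

On this event, retained cells have $\bar N_I\ge R^{11}/2$ and discarded cells have $\bar N_I\le2R^{11}$. Since $\bar\Omega_I\asymp\bar N_II_2$, we have $\|\Omega_I-\bar\Omega_I\|=o(\bar N_I)$ uniformly over the retained cells. The discarded cells contribute $O(R^{16})$ to $\sum_I\bar D_I^\top\bar\Omega_I^{-1}\bar D_I$. The triangle inequality now gives
\[
\sqrt\cI=\{1+o(1)\}\Bigl(\sum_I\bar D_I^\top\bar\Omega_I^{-1}\bar D_I\Bigr)^{1/2}+O(R^8).
\]
Replacing $\beta_u$ by $\beta_0$ turns the sum into $\cI^\circ$. It changes the square root by a factor $1+o(1)$ and by an additive term $O(\sqrt{\cJ^*/\cI^*})=o(\sqrt{\cI^*})$. The same argument, with $\mu_j$ or $\mu_j^2$ in place of $d_j$ and $1$ in place of $\Sigma_j$, applies to $\cL$ and $\cJ$. With Step 1,
\[
\cI/\cI^*\xrightarrow{p}1,\qquad \cL/\cL^*\xrightarrow{p}1,\qquad \cJ=O_p(\cJ^*+R^{16}).
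\]

\emph{Step 3: conclusion.} We have $K\lesssim R^5$, $B\lesssim1$ and $\ell\lesssim R^{-11}$. Conditions B2--B4 follow from Step 2 and the assumptions of the theorem. Apply Theorem~\ref{thm:main}, conditionally on the SNP laws when these are random. \qed

\subsection{Proof of Theorem~\ref{thm:attain} (b)}

We use a mixture argument of the kind that gives the threshold of Mikusheva and Sun (2022). Form $r=\lfloor(\log p)/10\rfloor$ groups of $n=\lfloor p/r\rfloor$ SNPs. In group $i$ set $\nu_j=10i$ and $\mu_j=\epsilon s_i$, where $s_i=\pm1$ and $n\epsilon^2=c/\sqrt r$ for a small constant $c$. Any remaining SNPs have $\mu_j=\nu_j=0$. Let all errors be independent standard normal.

Let $\varphi(T)=s_i$, where $10i$ is the group mean nearest to $T$. A SNP is assigned to the wrong group with probability at most $2\Phi(-5)$, so $\E\{\mu_J\varphi(T)\}\ge\epsilon/2$ for large $p$. Therefore $p\epsilon^2/4\le\cL^*\le p\epsilon^2$, and $\cL^*\asymp\sqrt{\log p}$ for every choice of signs.

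Now draw the signs uniformly at random. For either value $\beta_0=\pm1$, the likelihood ratio against $\epsilon=0$ has second moment $\cosh(2n\epsilon^2)^r\le e^{2c^2}$. For small $c$, both mixtures lie within total variation distance $1/4$ of the same law. No test separates $\beta_0=1$ from $\beta_0=-1$ with vanishing errors, so no estimator is uniformly consistent. \qed

\subsection{Proof of Proposition~\ref{prop:closed}}

For part a, let $h_2=\lambda\mathbf1$. In \eqref{eq:w} we may write $w=w_1+2\beta_0\lambda(I-\Pi_1)\mu$, where $w_1$ ranges over $\cH_1$. The ratio defining $\cI$ becomes
\[
\frac{(w_1^\top\mu+2\beta_0\lambda\mathcal R)^2}{\sigma^2\|w_1\|^2+\lambda^2(4\beta_0^2\sigma^2\mathcal R+pq)} .
\]
Its supremum is \eqref{eq:closed}, by the Cauchy--Schwarz inequality.

For part b, put $\bar\mu=\E(\mu_J\mid T)$. By \eqref{eq:dec}, given $T$, the variables $m_1$ and $m_2-2\beta_0\bar\mu m_1$ are uncorrelated, with variances $\sigma^2$ and $4\beta_0^2\sigma^2v(T)+q$. The same linear transformation maps $d(T)$ to $(\bar\mu,\,2\beta_0v(T))^\top$, which gives the formula.

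For part c, \eqref{eq:closed} yields
\[
0\le\|\mu\|^2/\sigma^2-\cI\le pq/(4\beta_0^2\sigma^4)=o(\|\mu\|^2).
\]
Let $\Lambda$ be the covariance of $(e_j,f_j)$ and $b=(-\beta_0,1)^\top$, so that $b^\top\Lambda b=\sigma^2$. Give $(X_j,Y_j)$ the mean $\mu_j\{(1,\beta_0)^\top+t\Lambda b/\sigma^2\}$, with $t=u\sigma/\|\mu\|$. This configuration satisfies A1--A3 with causal effect $\beta_0+t+O(t^2)$. Its log likelihood ratio against $u=0$ is exactly $uZ-u^2/2$ with $Z$ standard normal. The H\'ajek--Le Cam theorem completes the proof. \qed

\end{document}
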